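\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\qtr}{\widehat{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\qT}{\mathbb{T}}
\newcommand{\qX}{\mathbb{X}}
\newcommand{\qY}{\mathbb{Y}}
\newcommand{\qG}{\widehat{\mathcal{G}}}
\newcommand{\qz}{\hat{z}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\sk}[1]{\,\tikz[baseline=0.25cm,scale=0.7,thick]{#1}\,}

\begin{document}
\title{The quantum trace map of a 3-manifold\\ from a single triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

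\begin{abstract}
We give a short construction of the quantum trace map of Garoufalidis--Yu, from the
skein module of an ideally triangulated 3-manifold to its quantum gluing module. The
map is an explicit state sum, whose weight at a face is the Bonahon--Wong trace of
one ideal triangle times an explicit scalar. The proof uses only the Kauffman bracket,
general position and identities between $2\times2$ matrices.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{From surfaces to 3-manifolds}

Bonahon--Wong~\cite{BW} expressed the skein algebra of a punctured surface in the
quantized shear coordinates of an ideal triangulation. L\^e~\cite{Le} and
Costantino--L\^e~\cite{CL} reorganized their construction around the stated skein
algebra of a triangle. A 3-dimensional counterpart, with shape parameters in place of
shear coordinates, was conjectured in~\cite{AGLR}. It has been constructed three
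times, each time by developing a new kind of skein module.
\begin{itemize}
\item Garoufalidis--Yu~\cite{GY} introduce corner-reduced skein modules of surfaces
and split them along closed curves. They compute the module of an annulus by the
diamond lemma, and then find a presentation for a four-holed sphere.
\item Panitch--Park~\cite{PP1} introduce stated skein modules of 3-manifolds marked
by graphs. They prove a splitting theorem, and find a presentation for the module of
a marked ball. In~\cite{PP2} they also recover their map from the quantum UV-IR map,
under a homological hypothesis.
\item Chen--Kricker~\cite{CK} carry corner reduction over to the setting
of~\cite{PP1}, compute the module of a tetrahedron, and compare the two earlier maps.
\end{itemize}

Our aim is to show that the existence of the map requires none of these structure
theorems. A neighborhood of a face of the triangulation is a thickened triangle, and
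the 2-dimensional trace of that triangle already supplies the local weights.

\subsection{Preliminaries}

Let $M$ be a compact oriented 3-manifold with nonempty boundary of any genus, and let
$\cT$ be an ideal triangulation of its interior. The commutative ground ring $R$
contains a unit $q^{1/2}$ and an element $\ii$ with $\ii^2=-1$. The universal example
is $R_{\mathrm{univ}}=\Z[\ii][q^{\pm1/2}]$. Put
\[
t=\ii q,\qquad \theta=\ii q^{3/2},\qquad\text{so that}\qquad
t^2=-q^2,\qquad\theta^2=-q^3 .
\]
The skein module $\cS(M)$ is spanned over $R$ by isotopy classes of framed links,
subject to
\begin{equation}\label{eq.kauffman}
\sk{\draw (0,0)--(1,1) (0,1)--(0.38,0.62) (0.62,0.38)--(1,0);}
=q\sk{\draw (0,0)..controls(0.5,0.5)..(0,1) (1,0)..controls(0.5,0.5)..(1,1);}
+q^{-1}\sk{\draw (0,0)..controls(0.5,0.5)..(1,0) (0,1)..controls(0.5,0.5)..(1,1);},
\qquad
\sk{\draw (0.5,0.5)circle(0.4);}=-q^2-q^{-2}.
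\end{equation}

For invertible variables with $x_ix_j=q^{\omega_{ij}}x_jx_i$, we write $x^k$ or
$[x_1^{k_1}\cdots x_n^{k_n}]$ for the Weyl-ordered monomial
$q^{-\frac12\sum_{i<j}\omega_{ij}k_ik_j}x_1^{k_1}\cdots x_n^{k_n}$. Thus
$x^kx^l=q^{\omega(k,l)/2}x^{k+l}$.

Label the three pairs of opposite edges of each tetrahedron by $\qz,\qz',\qz''$,
clockwise around each face as seen from outside. The quantum torus $\qT(\cT)$ is
generated by these variables and their inverses. Variables of different tetrahedra
commute, and within one tetrahedron
\begin{equation}\label{eq.torus}
\qz\qz'=q\qz'\qz,\qquad \qz'\qz''=q\qz''\qz',\qquad \qz''\qz=q\qz\qz'',\qquad
[\qz\qz'\qz'']=t .
\end{equation}
The last relation is equivalent to $\qz\qz'\qz''=\ii q^{3/2}$. For an edge $e$ of
$\cT$, let $\hat E_e$ be the Weyl-ordered product of the variables around $e$. The
\emph{quantum gluing module} of~\cite{GY}, which goes back to~\cite{Dim}, is
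\[
\qG(\cT)=\qT(\cT)/(I_{\mathrm{edge}}+I_{\mathrm{Lag}}),
\]
where $I_{\mathrm{edge}}$ is the right ideal generated by the elements $\hat E_e+q^2$,
and $I_{\mathrm{Lag}}$ is the left ideal generated by the elements
$\qz^{-2}+(\qz'')^2-1$ of all the tetrahedra.

\subsection{Our results}

Cut $M$ into one triangular prism $P_f$ for each face $f$, along six \emph{walls} in
each tetrahedron (Section~\ref{sec.triang}). Each wall $w$ carries a variable $\qz_w$.
A state $s$ of a link $L$ puts a sign on every crossing of $L$ with a wall, and
$d_w(s)$ denotes the sum of the signs on $w$. We set
\begin{equation}\label{eq.main}
\qtr(L)=\sum_s\ \prod_f W(L\cap P_f,s)\ \Big[\prod_w\qz_w^{-d_w(s)}\Big],
\end{equation}
where the weight $W\in R$ is read off from the trace of a triangle
by~\eqref{eq.weight} below. The following is~\cite[Theorem~1.1]{GY}, with an explicit
formula for the map.

\begin{theorem}\label{thm.main}
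Formula~\eqref{eq.main} defines an $R$-linear map $\qtr:\cS(M)\to\qG(\cT)$. For
$R=R_{\mathrm{univ}}$, the diagram
\begin{equation}\label{eq.diagram}
\begin{tikzcd}
\cS(M)\arrow[r,"\qtr"]\arrow[d] & \qG(\cT)\arrow[d]\\
\C[X^{\Fr}_M]\arrow[r] & \C[G_\cT]
\end{tikzcd}
\end{equation}
commutes.
\end{theorem}

Here $X_M^{\Fr}$ is the twisted character variety and $G_\cT$ is the gluing variety.
The three unlabeled arrows are recalled in Section~\ref{sec.classical}.

The idea of the proof is the following. The trace of a triangle takes values in a
quantum torus $\qX$, and is a monomial on every stated tangle. We factor this monomial
into the contributions of the upper and the lower half of the prism, and regard the
two factors as an element of $\qX^{\mathrm{op}}\otimes\qX$. A strand added at the top
or the bottom of the prism then acts by right multiplication, and a strand added in the
middle acts by left multiplication (Lemma~\ref{lem.face}). The former strands go around
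the vertices of a tetrahedron, and produce $I_{\mathrm{Lag}}$. The latter go around the
edges, and produce $I_{\mathrm{edge}}$.

This factorization is the new ingredient, and the rest is borrowed. The prisms are the
face suspensions of~\cite{PP1}, where the algebra $\qX^{\mathrm{op}}\otimes\qX$ and the
symmetric form of the boundary relations also appear. The trace of a triangle and the
method of state sums are due to~\cite{BW,Le,CL}. We include a proof of what we need
from them, so that no part of the difficulty is left in a reference. The normalization
of $W$ is that of~\cite{GY}, and the three-term calculation at a vertex has
counterparts in~\cite{GY,PP1}.

Our second result is independent of the proof of Theorem~\ref{thm.main}. It is the only
place where we use the skein theory of~\cite{GY}.

\begin{proposition}\label{prop.compare}
The map~\eqref{eq.main} is equal to the quantum trace map of~\cite{GY}.
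\end{proposition}

\subsection{Further directions}

The compatibility with the Chebyshev--Frobenius map \cite[Theorem~1.3]{GY} is a
separate result, which we do not reprove. It applies to~\eqref{eq.main} by
Proposition~\ref{prop.compare}. Since Lemma~\ref{lem.face} uses only formal properties
of the trace of a triangle, it would be natural to try the same factorization for
$\mathrm{SL}_n$.

\section{Triangulations}\label{sec.triang}

\subsection{Walls and prisms}

We replace $M$ by its interior. Join the center $o_T$ of each tetrahedron $T$ to the
four ideal vertices by \emph{rays}, and let $\Gamma\subset M$ be the union of all rays
and all edges of $\cT$. Radial projection identifies the complement of the rays in $T$
with $\partial T\times(-1,0]$, where $\partial T$ is a four-punctured sphere. An edge
$e$ of $T$ determines the \emph{wall} $w=e\times(-1,0)$, and its midpoint determines the
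\emph{midline} of $w$. The variable of $e$ is denoted by $\qz_w$. Every tetrahedron has
six distinct walls, whatever the identifications of its edges in $M$.

The walls cut $T$ into four \emph{half-prisms}. The two half-prisms on a face $f$ of
$\cT$ form the \emph{prism} $P_f=\Delta\times(-1,1)$, where $\Delta$ is an ideal
triangle and $f$ lies at height $0$. Choose which half is the upper one, and number the
sides $1,2,3$ clockwise as seen from above. Each side consists of a lower wall, an edge
and an upper wall, and its two midlines form one vertical line. Joining the three lines
to the axis of the prism gives three vertical \emph{pages}, which are the part of the
dual spine of $\cT$ lying in $P_f$. See Figure~\ref{fig.prism}.

\begin{figure}[htpb!]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[fill=gray!20] (0:1.6)--(120:1.6)--(240:1.6)--cycle;
\foreach \a in {180,60,-60} \draw[thick] (0,0)--(\a:0.8);
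\path (180:1.1)node{$1$} (60:1.1)node{$2$} (-60:1.1)node{$3$};
\begin{scope}[xshift=5cm]
\draw[fill=gray!20] (-1,-1.4) rectangle (1,1.4);
\draw[very thick,red] (-1,0)--(1,0);
\draw[thick] (0,-1.4)--(0,1.4);
\draw[->,blue,thick] (0.2,-1)--(0.2,-0.4) node[midway,right]{$+$};
\draw[->,blue,thick] (0.2,1)--(0.2,0.4) node[midway,right]{$+$};
\path (1,0.8)node[right]{upper wall} (1,0)node[right]{edge}
      (1,-0.8)node[right]{lower wall};
\end{scope}
\end{tikzpicture}
\caption{A prism with its pages seen from above, and one of its sides.}
\label{fig.prism}
\end{figure}

\subsection{Links and their moves}

We regard a framed link as the union of the ribbons spanned by its framing. A piece of
ribbon is \emph{flat} if it lies in the pages. A link is \emph{good} if it misses
$\Gamma$ and crosses the walls transversally, in segments of their midlines.

An \emph{edge arc} is a flat half circle in one page, from the lower wall to the upper
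wall. A \emph{corner arc} is a flat horizontal arc joining two different sides of a
prism. Edge arcs around an edge of $\cT$ form an \emph{edge loop}. Three corner arcs
around a ray form a \emph{vertex loop}.

Let $L$ be a good link. Let $c$ be either an edge loop that is nearer to the edge than
all of $L$, or a vertex loop that is nearer to $o_T$ than all of $L$. Suppose that $L$
and $c$ both cross a wall $w$. Near $w$, the loop $c$ and the closest strand of $L$ are
parallel flat segments. Replace them by two flat turn-backs, one on each side of $w$.
We call the result $L\#c$ the \emph{slide} of $L$ over $c$ at $w$.

\begin{lemma}\label{lem.moves}
Every link is isotopic to a good one. Isotopic good links are related by isotopies
through good links, and by the following moves and their inverses.
\begin{itemize}
\item[(a)] Push a half twist, a flat turn-back, or a crossing of two flat strands
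through a wall.
\item[(b)] Slide over an edge loop or a vertex loop. For a vertex loop, the slide is at
the wall labeled $\qz$.
\end{itemize}
\end{lemma}

\begin{proof}
The core of a generic link misses $\Gamma$ and meets each wall transversally, at
distinct heights. Moving these points horizontally to the midline and turning the ribbon
makes the link good. The result is unique up to isotopy through good links and pushing
half twists through walls. In a generic isotopy in $M\setminus\Gamma$, genericity fails
finitely many times. Each time, two intersection points are created, cancel, or
exchange heights. This gives the moves~(a).

A generic isotopy in $M$ misses the centers $o_T$. Finitely many times, it pushes a
short segment of the link across a small disk $D$ transverse to an edge or a ray. Drag
$D$ along that edge or ray, with a finger of the link following it. This changes the
links before and after the crossing by isotopies in $M\setminus\Gamma$. For an edge,
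bring $D$ to the midpoint and make it the disk in the pages bounded by a small edge
loop $c$. For a ray, bring $D$ to a level $\partial T\times\{h\}$ nearer to $o_T$ than
the link, and enlarge it in that level until it is bounded by a vertex loop $c$. Turn
the tip of the finger until it lies flat next to $c$ at the prescribed wall. The ribbon
$c$ is untwisted relative to $D$, so pushing the finger across $D$ changes $L$ into
$L\#c$. This is the usual handle slide~\cite{Prz}.
\end{proof}

\section{Classical case}\label{sec.classical}

This section recalls from~\cite[Section~3]{GY} the definitions needed to read
diagram~\eqref{eq.diagram}.

The variety $X_M^{\Fr}$ consists of the $\mathrm{SL}_2(\C)$-characters of the oriented
frame bundle $\Fr M$ for which the nontrivial loop in a fiber has holonomy $-I$. A
framed knot $K$ lifts to $\Fr M$, and so has a trace function $\chi_K$ on $X_M^{\Fr}$.
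The left arrow of~\eqref{eq.diagram} sets $q^{1/2}=1$ and sends a link to the product of
the trace functions of its components.

The variety $G_\cT$ consists of the nonzero complex shapes with $zz'z''=\ii$ and
$z^{-2}+(z'')^2=1$ in each tetrahedron, and with product $-1$ around each edge. The
right arrow sets $q^{1/2}=1$ and removes the hats.

For the bottom arrow, let $\Sigma$ be the boundary of a regular neighborhood of the dual
1-skeleton, viewed from outside. In a prism, it consists of the two levels
$\Delta\times\{\pm\frac12\}$ joined by a tube around the axis. It meets each face in a
circle, and it meets the pages in the cores of edge loops. Replace each of these loops
by two parallel copies on $\Sigma$, oriented so that the original is on their left. The
copies meet each face circle in six points. These points are the vertices of a directed
graph, with three paths leaving each vertex:
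\begin{itemize}
\item $\gamma$ follows the copy to the next face, crossing one wall $w$;
\item $\alpha$ makes a left U-turn to the adjacent vertex of the same face circle;
\item $\beta$ makes a right U-turn to the other adjacent vertex.
\end{itemize}
All paths at a vertex have the same tangent, so the normal of $\Sigma$ lifts the graph
to $\Fr M$. For $z\in G_\cT$, assign the matrices
\begin{equation}\label{eq.abc}
\alpha\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\beta\mapsto\begin{pmatrix}\ii&0\\1&-\ii\end{pmatrix},\qquad
\gamma\mapsto\begin{pmatrix}z_w^{-1}&0\\0&z_w\end{pmatrix},
\end{equation}
and multiply them from left to right along a path. The graph is the 1-skeleton of a cell
structure on $M$. The 2-cell boundaries $\alpha^2$, $\beta^2$, $(\alpha^{-1}\gamma)^2$
and $\gamma^n$ (around an edge) lift to the nontrivial loop of a fiber and have holonomy
$-I$. The remaining ones, $(\alpha^{-1}\beta)^3$ and $(\gamma^{-1}\beta)^3$, lift to
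trivial loops and have holonomy $I$. So~\eqref{eq.abc} defines a point
$\rho_z\in X_M^{\Fr}$. The bottom arrow is the pullback by $z\mapsto\rho_z$.

\begin{lemma}\label{lem.word}
Every free homotopy class in $M$ contains a closed path
$\gamma u_1\gamma u_2\cdots\gamma u_n$, where each $u_j$ is $\alpha$, $\beta$ or empty.
\end{lemma}

\begin{proof}
In $M$ we have $\alpha\alpha\simeq1\simeq\beta\beta$ and
$\alpha\simeq\gamma\alpha\gamma$, and hence $\gamma^{-1}\simeq\alpha\gamma\alpha$. So the
class contains a cyclic word without inverses. Cancel all pairs $\beta\beta$, use
$\alpha\alpha$ if nothing is left, and replace each $\alpha$ by $\gamma\alpha\gamma$.
\end{proof}

\section{Skein theory of a prism}\label{sec.skein}

\subsection{Tangles and the Kauffman bracket}

Consider a prism, or a box with one vertical line on its left side, one on its right
side, and a page between them. A \emph{tangle} is a disjoint union of ribbons, each of
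which is closed (possibly one-sided) or ends in segments of the lines. Ends may slide
along the lines during an isotopy. A \emph{state} puts an arrow along the line at each
end, written $+$ for up and $-$ for down. We identify $\pm$ with $\pm1$ and index
matrices by $+,-$ in this order. Let
\[
U=\begin{pmatrix}0&t\\t^{-1}&0\end{pmatrix}.
\]
A function $\Phi$ on isotopy classes of stated tangles is \emph{admissible} if it
satisfies the following.
\begin{itemize}
\item[(S1)] Relations~\eqref{eq.kauffman} hold, and a right-handed half twist multiplies
$\Phi$ by $\theta$.
\item[(S2)] A small flat arc joining two consecutive ends, with states $\mu$ above and
$\nu$ below, can be replaced by the scalar $U_{\mu\nu}$.
\item[(S3)] If a flat strand of $\xi$ turns back just before a line, then
$\Phi(\xi)=\sum_{\mu,\nu}U_{\mu\nu}\Phi(\xi_{\mu\nu})$. Here $\xi_{\mu\nu}$ is obtained
by pushing the turn out through the line, and giving the new ends the states $\mu$ above
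and $\nu$ below.
\end{itemize}
Since $U_{-\nu,-\mu}=U_{\mu\nu}$, these rules are unchanged when a line is turned upside
down.

For a tangle $\xi$ in a box, let $F(\xi)$ be its Kauffman bracket~\cite{Kau}, written as
a matrix with rows indexed by the left states and columns by the right states.
Horizontal composition becomes the matrix product, and stacking becomes the Kronecker
product, read from top to bottom. A flat turn-back facing either way has entries
$U_{\mu\nu}$, and a half twist has value $\theta^{\pm1}$. The crossing whose front
strand descends from left to right has the matrix
\[
X_{\mu\nu,\lambda\rho}=q\,\delta_{\mu\lambda}\delta_{\nu\rho}
+q^{-1}U_{\mu\nu}U_{\lambda\rho}.
\]
This is well defined because $U^2=I$, $\sum U_{\mu\nu}^2=-q^2-q^{-2}$, and a curl, which
is isotopic to two half twists, has value $-q^{\pm3}=\theta^{\pm2}$. By construction $F$
is admissible. An entry of $F(\xi)$ vanishes unless the left and right states have the
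same sum.

\begin{lemma}\label{lem.uturn}
Take a horizontal U-turn in the box, with vertical ribbon and both ends on the right.
Raise one end and bring both ends to the line. The result is a flat arc with one half
twist, which is left-handed if the back end was raised and right-handed otherwise.
\end{lemma}

\begin{proof}
Suppose that the first arc has $k$ right-handed half twists. The second is its mirror
image, so it has $-k$. The first is also the second followed by $X$, which adds a
negative curl. Hence $k=-k-2$.
\end{proof}

\subsection{The trace of a triangle}

In this subsection the height $0$ plays no role. Let $\qX$ be the quantum torus on
$x_1,x_2,x_3$ with $x_ix_{i+1}=qx_{i+1}x_i$, where indices are taken modulo $3$. Put
\[
C^i=\begin{pmatrix}[x_ix_{i+1}]&[x_ix_{i+1}^{-1}]\\0&[x_i^{-1}x_{i+1}^{-1}]\end{pmatrix}.
\]

\begin{theorem}[Bonahon--Wong]\label{thm.triangle}
There is an admissible function $\Tr$ on stated tangles in a prism, with values in $\qX$,
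such that:
\begin{itemize}
\item[(a)] $\Tr(\xi)\in R\,x^k$, where $k_i$ is the sum of the states on side $i$.
\item[(b)] $\Tr(\emptyset)=1$, and $\Tr(\xi\cup\eta)=\Tr(\xi)\Tr(\eta)$ if $\xi$ lies
above $\eta$.
\item[(c)] The corner arc with states $\mu$ on side $i$ and $\nu$ on side $i+1$ has trace
$C^i_{\mu\nu}$.
\end{itemize}
\end{theorem}

The proof below uses exchange relations between two transport matrices, of the kind
found in~\cite{Le} and~\cite{CS}.

\begin{proof}
Put $A=C^1$ and $B=(C^3)^\tp$. We first check three identities:
\begin{gather}
A^\tp UA=AUA^\tp=B^\tp UB=BUB^\tp=U,\label{eq.cup}\\
A^\tp UB=\theta C^2,\label{eq.third}\\
B_{\mu\rho}A_{\nu\lambda}=qA_{\mu\lambda}B_{\nu\rho}
+q^{-1}U_{\mu\nu}(A^\tp UB)_{\lambda\rho}.\label{eq.exchange}
\end{gather}
Each $C^i$ has the form $\left(\begin{smallmatrix}a&b\\0&a^{-1}\end{smallmatrix}\right)$
with $ba=q^2ab$. Together with $t+q^2t^{-1}=0$, this gives~\eqref{eq.cup}.

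The products $A_{\mu\lambda}B_{\nu\rho}$ and $B_{\nu\rho}A_{\mu\lambda}$ vanish unless
$\lambda\le\mu$ and $\nu\le\rho$. In that case they are $q^{n/2}$ and $q^{-n/2}$ times
$[x_1^{\mu+\nu}x_2^\lambda x_3^\rho]$, where $n=(\lambda-\mu)(\rho-\nu)-\mu\nu$. If
$\mu=\nu$, then $n=-1$ for every nonzero product, which proves~\eqref{eq.exchange} in
this case. If $\mu\ne\nu$, the coefficients of $[x_2^\lambda x_3^\rho]$ are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
&A_{+\lambda}B_{-\rho}&A_{-\lambda}B_{+\rho}&B_{-\rho}A_{+\lambda}&B_{+\rho}A_{-\lambda}\\
\hline
(\lambda,\rho)\ne(-,+)&q^{1/2}&0&q^{-1/2}&0\\
(\lambda,\rho)=(-,+)&q^{-3/2}&q^{1/2}&q^{3/2}&q^{-1/2}
\end{array}
\]
Equation~\eqref{eq.third} now reads $tq^{1/2}=\theta$ in the first row and
$tq^{-3/2}+t^{-1}q^{1/2}=0$ in the second. Equation~\eqref{eq.exchange} reads
$0=q^{3/2}+q^{-1}t\theta$ and $q^{-1/2}=q^{-1}t^{-1}\theta$ in the first row. In the
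second row it reads $q^{-1/2}=q\cdot q^{-3/2}$ and $q^{3/2}=q\cdot q^{1/2}$.

Now place side $1$ on the left, side $2$ at the back right and side $3$ at the front
right, as in Figure~\ref{fig.prism}. Isotope a tangle $\xi$ so that its ends on sides $2$
and $3$ all have distinct heights, and close pages $2$ and $3$ like a book. This gives a
tangle $\bar\xi$ in a box, with $r$ ends on the right, say. Define $\Tr$ on the states of
$\xi$ by the entries of
\begin{equation}\label{eq.Tr}
F(\bar\xi)\,(N_1\otimes\dots\otimes N_r).
\end{equation}
Here $N_j$ is $A$ or $B$ according as the $j$-th end from the top lies on side $2$ or
$3$, and the entries of $N_1,\dots,N_r$ are multiplied in this order.

An isotopy of $\xi$ induces an isotopy of $\bar\xi$, except when an end on side $2$ passes
the height of an end on side $3$. When it rises past that end, $\bar\xi$ acquires the
crossing $X$ on the right, and the factor $B\otimes A$ becomes $A\otimes B$ with its
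column indices exchanged. By~\eqref{eq.exchange}, the entries of~\eqref{eq.Tr} do not
change. So $\Tr$ is an isotopy invariant.

Rule (S1), and rules (S2) and (S3) on side $1$, are inherited from $F$. On sides $2$ and
$3$, choose the heights so that the two ends in question are consecutive in $\bar\xi$, and
use~\eqref{eq.cup}. Properties (a) and (b) follow from the corresponding properties of
$F$. Property (c) holds by definition for $i=1,3$. For $i=2$, raise the end on side $2$.
By Lemma~\ref{lem.uturn} the trace is $\theta^{-1}A^\tp UB$, which is $C^2$
by~\eqref{eq.third}.
\end{proof}

\subsection{The weight of a face}

Let $\xi$ be a stated tangle in $P_f$ whose ends all lie on walls. The \emph{sign} of an
end is $+$ if its arrow points toward the edge, and $-$ otherwise. So signs agree with
states on the lower walls, and are opposite to them on the upper walls. Let $d,d'\in\Z^3$
be the sums of the signs on the three lower and the three upper walls. The sum
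$|d|+|d'|$ of all six coordinates is even, because $\xi$ has an even number of ends. By
Theorem~\ref{thm.triangle}(a), there is a unique $W(\xi)\in R$ with
\begin{equation}\label{eq.weight}
t^{(|d|+|d'|)/2}\,\Tr(\xi)=W(\xi)\,x^{-d'}x^{d}.
\end{equation}
We separate the two factors on the right, and define
\[
\tau(\xi)=W(\xi)\,x^{-d'}\otimes x^d\ \in\ \qY_f:=\qX^{\mathrm{op}}\otimes\qX .
\]
The quantum torus $\qY_f$ has one generator for each wall of $P_f$, namely $1\otimes x_i$
for the lower walls and $x_i^{-1}\otimes1$ for the upper ones. Generators from different
halves commute. In either half, $yy'=qy'y$ when $y'$ follows $y$ \emph{clockwise as seen
from outside the tetrahedron}. All clockwise orders below are meant in this sense.

\begin{lemma}\label{lem.face}
The function $\tau$ satisfies \textup{(S1)}, and it satisfies \textup{(S2)} and
\textup{(S3)} at each of the six walls. Moreover:
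\begin{itemize}
\item[(a)] An edge arc $c$ with signs $\mu,\nu$ has $W(c)=\delta_{\mu\nu}$, and the values
of $\tau$ on edge arcs commute. If $c$ is nearer to its edge than all of $\xi$, then
\[
\tau(\xi\cup c)=\tau(c)\,\tau(\xi).
\]
\item[(b)] A corner arc $c$, with sign $\mu$ on one wall and $\nu$ on the next wall
clockwise, has
\[
W(c)=\kappa_{\mu\nu},\qquad \kappa=\begin{pmatrix}t&1\\0&t^{-1}\end{pmatrix}.
\]
If $c$ is in the lower half and below all of $\xi$, or in the upper half and above all of
$\xi$, then
\[
\tau(\xi\cup c)=\tau(\xi)\,\tau(c).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The nonzero terms of (S1)--(S3) at a wall all have the same $d$ and $d'$, so these rules
pass from $\Tr$ to $\tau$.

Let $m:\qY_f\to\qX$ be the linear map $u\otimes v\mapsto uv$. It is injective on each line
$R\,x^{-d'}\otimes x^d$, and $m(\tau(\xi))$ is the left side of~\eqref{eq.weight}. For
$y\in\qY_f$ and a monomial $u\in\qX$, the definition of the opposite algebra gives
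\begin{equation}\label{eq.three}
m\big((u^{-1}\otimes u)\,y\big)=m(y),\qquad
m\big(y\,(1\otimes u)\big)=m(y)\,u,\qquad
m\big(y\,(u\otimes1)\big)=u\,m(y).
\end{equation}

In (a), let $\mu$ be the sign at the lower end of $c$, and let $i$ be its side. By (S2),
adding $c$ multiplies $\Tr$ by $U_{-\nu,\mu}=\delta_{\mu\nu}t^{-\mu}$. Hence it multiplies
the left side of~\eqref{eq.weight} by $\delta_{\mu\nu}$. The first identity
of~\eqref{eq.three} gives
$\tau(\xi\cup c)=\delta_{\mu\nu}(x_i^{-\mu}\otimes x_i^\mu)\,\tau(\xi)$. The elements
$x_i^{-1}\otimes x_i$ commute, since the powers of $q$ from the two factors cancel.

In (b), a lower arc has trace $C^i_{\mu\nu}$, and an upper arc has trace
$C^i_{-\nu,-\mu}$. In both cases $W(c)=0$ for $(\mu,\nu)=(-,+)$, and
$W(c)=t^{(\mu+\nu)/2}$ otherwise. The product formula follows from
Theorem~\ref{thm.triangle}(b) and the last two identities of~\eqref{eq.three}.
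\end{proof}

\section{The quantum trace map of a triangulated 3-manifold}

\subsection{The state sum}

The quantum torus $\qY=\bigotimes_f\qY_f$ has two commuting generators for each wall $w$,
one from each side of $w$. Let $u_w$ be their product, and let $\qY_0$ be the subalgebra
generated by the $u_w^{\pm1}$. Two walls of a tetrahedron share exactly one half-prism if
their edges are adjacent, and none if their edges are opposite. So the $u_w$ obey the same
commutation relations as the $\qz_w$, and there is an algebra homomorphism
\[
\pi:\qY_0\to\qT(\cT),\qquad u_w\mapsto\qz_w^{-1},
\]
which respects Weyl ordering.

A state $s$ of a good link $L$ puts an arrow along the midline at every crossing with a
wall. Define
\[
\langle L\rangle=\sum_s\bigotimes_f\tau(L\cap P_f,s)\in\qY_0 .
\]
Then $\pi\langle L\rangle$ is the right side of~\eqref{eq.main}. The next result is the
first half of Theorem~\ref{thm.main}.

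\begin{theorem}\label{thm.welldef}
The class of $\pi\langle L\rangle$ in $\qG(\cT)$ depends only on the isotopy class of $L$,
and it satisfies~\eqref{eq.kauffman}.
\end{theorem}

\begin{proof}
Relations~\eqref{eq.kauffman} can be applied inside a prism, where they hold by (S1). It
remains to check the moves of Lemma~\ref{lem.moves}.

\emph{Moves through a wall.} These preserve $\langle L\rangle$. For a half twist, use (S1).
For a turn-back, use (S2) on one side of the wall and (S3) on the other. A crossing reduces
to turn-backs by~\eqref{eq.kauffman}.

Now consider a slide $L\#c$ at a wall $w$. Cut $L$ open at the crossing with $w$ closest to
$c$. Let $L_{\mu\nu}\in\qY$ be the state sum in which the two new ends have signs $\mu$ and
$\nu$. Define $c_{\mu\nu}$ in the same way, with the two sides of $w$ in the same order.
Then $\langle L\rangle=L_{++}+L_{--}$. Applying (S3) to the two turn-backs of $L\#c$
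produces the tangles of $L\cup c$, to which Lemma~\ref{lem.face} applies.

\emph{Edge loops.} Here $c$ is nearer to the edge $e$ than $L$, so
\[
\langle L\#c\rangle=\sum_{\mu,\nu}t^{-\mu-\nu}\,c_{-\mu,-\nu}\,L_{\mu\nu}.
\]
By Lemma~\ref{lem.face}(a), the only contributing states of $c$ have all signs equal. Thus
$c_{+-}=c_{-+}=0$ and $\pi(c_{-\mu,-\mu})=\hat E_e^{\mu}$. Therefore
\[
\pi\langle L\#c\rangle=\sum_\mu\big(t^{-2}\hat E_e\big)^{\mu}\,\pi(L_{\mu\mu})
\equiv\pi\langle L\rangle \pmod{I_{\mathrm{edge}}},
\]
because $t^2=-q^2$.

\emph{Vertex loops.} Here $L$ is nearer to the edge than $c$, so
\begin{equation}\label{eq.vertex}
\langle L\#c\rangle=\sum_{\mu,\nu}t^{\mu+\nu}\,L_{\mu\nu}\,c_{-\mu,-\nu}.
\end{equation}
Orient $c$ so that it crosses the walls labeled $\qz,\qz',\qz''$ in this order, and let
$u,u',u''$ be the corresponding generators of $\qY_0$. Let $\mu$ refer to the side of $w$
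on which $c$ starts. Write $u=y_1y_2$, where $y_1$ belongs to that side. Each of the three
corner arcs has weight $\kappa$. Hence $c_{-+}=0$, and by~\eqref{eq.torus}
\[
\pi(c_{\mu\mu})=t^{3\mu}[\qz\qz'\qz'']^{-\mu}=t^{2\mu}.
\]
So the terms of~\eqref{eq.vertex} with $\mu=\nu$ contribute exactly $\pi\langle L\rangle$.

Three states contribute to $c_{+-}$. Put $h=[y_1y_2^{-1}u'(u'')^{-1}]$. From
$y_1u'=qu'y_1$, $u'u''=qu''u'$ and $u''y_2=qy_2u''$, we get $hu'=q^2u'h$ and
$hu''=q^2u''h$. Thus
\[
c_{+-}=t^2[h(u'')^2]+h+t^{-2}[h(u')^{-2}]=h\big(1-(u'')^2-(u')^{-2}\big).
\]
The product $L_{-+}h$ lies in $\qY_0$. Relations~\eqref{eq.torus} give
$(\qz')^2=-(\qz'')^{-2}\qz^{-2}$, so
\[
\pi\big(1-(u'')^2-(u')^{-2}\big)=1-(\qz'')^{-2}-(\qz')^2
=(\qz'')^{-2}\big(\qz^{-2}+(\qz'')^2-1\big).
\]
Hence the remaining term $\pi(L_{-+}c_{+-})$ lies in $I_{\mathrm{Lag}}$.
\end{proof}

\subsection{Classical limit}

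\begin{theorem}
Diagram~\eqref{eq.diagram} commutes.
\end{theorem}

\begin{proof}
Set $q^{1/2}=1$, so that $t=\theta=\ii$. Then $\qX$ is commutative and
$X_{\mu\nu,\lambda\rho}=\delta_{\mu\rho}\delta_{\nu\lambda}$. By~\eqref{eq.Tr}, the trace of
a tangle is the product of the traces of its components, and so the same holds for $W$.
Therefore~\eqref{eq.main} is multiplicative over the components of a link. For a knot $K$,
it is the trace of a product of $2\times2$ matrices, with $\mathrm{diag}(z_w^{-1},z_w)$ for
each crossing of a wall and $W$ for each arc in a prism.

We must show that $\qtr(K)(z)=\chi_K(\rho_z)$ for $z\in G_\cT$. Both sides are unchanged by
isotopy and by crossing changes, and both change sign under a full twist of the framing. By
Lemma~\ref{lem.word}, we may therefore assume that $K$ is the curve
$\gamma u_1\cdots\gamma u_n$, framed by the normal of $\Sigma$ and perturbed to be embedded.
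Each $\gamma$ crosses one wall, which contributes the matrix of $\gamma$ in~\eqref{eq.abc}.
The arc between two consecutive walls is of one of three kinds.
\begin{itemize}
\item If $u_j$ is empty, it is an edge arc, and its matrix is $I$.
\item If $u_j=\beta$, it is a corner arc turning right, so it ends on the preceding wall in
the clockwise order. Its matrix is
$\kappa^\tp=\left(\begin{smallmatrix}\ii&0\\1&-\ii\end{smallmatrix}\right)$.
\item If $u_j=\alpha$, it is a left U-turn. By Lemma~\ref{lem.uturn} and (S2), its matrix is
$\theta^{-1}U$ if it starts at the end nearer to the edge, and $\theta U^\tp$ otherwise. Both
are equal to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
\end{itemize}
These are the matrices of~\eqref{eq.abc}.
\end{proof}

This completes the proof of Theorem~\ref{thm.main}.

\subsection{Comparison with the original map}

\begin{proof}[Proof of Proposition~\ref{prop.compare}]
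Let $\mathbb A$ be the annulus $\Sigma\cap P_f$, whose six boundary edges lie in the walls.
In~\cite{GY}, the stacking product of its stated skein algebra is twisted to
$\xi\cdot\eta=q^{-\omega(\xi,\eta)/2}\,\xi\cup\eta$, where $\omega$ is the commutation form
of $\qY_f$ applied to the sums of signs. The module $\cS^{\mathrm{cr}}(\mathbb A)$ is the
quotient by the left ideal that sets the corner arcs equal to the entries of $\kappa$. We use
two facts from that paper.
\begin{itemize}
\item[(i)] $\cS^{\mathrm{cr}}(\mathbb A)$ is spanned by stacks of stated copies of one edge
arc. The linear form $\epsilon$ that sends such a stack to $\prod\delta_{\mu\nu}$ is a counit
for splitting along a curve parallel to the boundary \cite[Theorem~4.18, Corollary~4.19]{GY}.
\item[(ii)] In a tetrahedron, a standard arc across the wall $w$ with states $\mu,\nu$ is sent
to $\delta_{\mu\nu}\qz_w^{-\mu}$. A union of such arcs is sent to the Weyl-ordered product of
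these values \cite[Sections~4.9--4.10]{GY}.
\end{itemize}
The map of~\cite{GY} splits a link in the thickened $\Sigma$ along the faces. Split it further
along the two boundary circles of each annulus, as in the proof of \cite[Lemma~4.22]{GY}. Then
(i) and (ii) show that this map is given by~\eqref{eq.main} with $\epsilon$ in place of $W$.

It remains to see that $W=\epsilon$ on tangles in the thickened annulus. By
Lemma~\ref{lem.uturn}, rules (S2) and (S3) become the boundary relations of the stated skein
algebra, with coefficients $\theta^{-1}U$ and $\theta U$. Lemma~\ref{lem.face}(b) says that
$W(\xi\cdot c)=W(\xi)\kappa_{\mu\nu}$ for a corner arc $c$. So $W$ descends to
$\cS^{\mathrm{cr}}(\mathbb A)$. By Lemma~\ref{lem.face}(a), it agrees with $\epsilon$ on the
spanning set in~(i).
\end{proof}

\section{Computational aspects}

To evaluate~\eqref{eq.main}, one needs only the Kauffman bracket of the tangle in each prism
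and the substitutions~\eqref{eq.Tr} and~\eqref{eq.weight}. We illustrate this with the meridian
$K$ of the $4_1$ knot, using the triangulation with tetrahedra $T_0,T_1$
of~\cite[Section~6.2]{GY}.

The curve $K$ crosses one wall of $T_0$, labeled $\qz_0$, and one wall of $T_1$, labeled
$\qz_1''$. It passes through two prisms, and we take $T_0$ to be the lower half of both. In one
prism it runs from the lower wall of side $1$ to the upper wall of side $2$, so it is a tilted
corner arc with some number $k$ of half twists. In the other prism it is the mirror image, from
the lower wall of side $2$ to the upper wall of side $1$, with $-k$ half twists. Let $\mu$ and
$\nu$ be the signs in $T_0$ and $T_1$. The two traces are $\theta^kC^1_{\mu,-\nu}$ and
$\theta^{-k}C^1_{-\nu,\mu}$, so~\eqref{eq.weight} gives the weights
\[
\theta^k\begin{pmatrix}tq^{-1/2}&q^{1/2}\\q^{1/2}&0\end{pmatrix}_{\mu\nu}
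\qquad\text{and}\qquad
\theta^{-k}\begin{pmatrix}0&q^{-1/2}\\q^{-1/2}&t^{-1}q^{1/2}\end{pmatrix}_{\mu\nu}.
\]
Their product is $1$ for $\mu\ne\nu$ and $0$ for $\mu=\nu$. Hence
\[
\qtr(K)=\qz_0(\qz_1'')^{-1}+\qz_0^{-1}\qz_1'',
\]
in agreement with~\cite{GY}.

\end{document}
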